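# Oblique Instability and Critical Velocity in Superfluid ³He-A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate analytically how superflow in bulk ³He-A loses stability when the order parameter may vary in all three dimensions. The magnetic field is perpendicular to the flow. An exact criterion is derived for the critical velocity $v_c$ of the uniform texture. With weak-coupling coefficients we prove that $v_c$ equals the helical threshold $v_{c1}$ of the one-dimensional model for $T\ge0.6T_c$, but is strictly smaller for $T\le T_c/6$ at the melting pressure. Both statements hold in any nonzero field. The low-temperature instability is a Fermi-liquid effect, and its wave vector is oblique to the flow. For $T\to0$ we obtain $v_c$ in closed form, and we find helical textures and dipole-locked solitons that are stable in one dimension and unstable in three. The conjecture that one-dimensional perturbations decide the stability of such textures is therefore false in general.

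PACS: 67.57.Fg

## I. Introduction

A current in ³He-A can decay through a smooth motion of the orbital vector $\hat{\bf l}$. The critical velocity is therefore set by an instability of the bulk texture, and it can be calculated from hydrostatic theory.

The stability of the state with $\hat{\bf l}$ along the flow was established near $T_c$ by Bhattacharyya, Ho and Mermin [1] and by Cross and Liu [2]. They also predicted an instability at lower temperatures. Magnetic fields were included in Refs. [3,4], and flow through solitons was considered in Ref. [5]. Measurements in a rotating cylinder showed that the critical velocity depends on the initial texture [6].

The most complete calculation for a field ${\bf H}$ perpendicular to the superfluid velocity ${\bf v}_s$ is that of Kopu, Hänninen and Thuneberg (KHT) [7]. They obtained the critical velocities of uniform, helical and soliton textures at general temperature in a one-dimensional (1D) model. For the uniform texture they justified the model by a proof of Lin-Liu, Vollhardt and Maki [4], whose calculation concerns the Ginzburg-Landau region. For helices and solitons they conjectured that other perturbations are unimportant. A later two-dimensional calculation treats a channel near $T_c$ [8]. KHT recall an example due to Fetter in which the 1D model fails for ${\bf H}\parallel{\bf v}_s$. We know of no earlier example for ${\bf H}\perp{\bf v}_s$.

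Here we remove the restriction to one dimension, with three results.

1. The stability of the uniform texture is reduced to a single explicit inequality, Eq. (15).
2. For $T\ge0.6T_c$ the 1D threshold $v_{c1}$ is exact, and small-angle helices have no additional transverse instability.
3. For $T\le T_c/6$ at the melting pressure, the true critical velocity $v_c$ is below $v_{c1}$. For $T\to0$ it is given by Eq. (24), and the conjecture of KHT fails for both helices and dipole-locked solitons.

Section II gives the energy and bounds on its coefficients. The three-dimensional criterion is derived in Sec. III. It is applied to uniform, helical and soliton textures in Secs. IV, V and VI. Section VII discusses the limits of the results.

## II. Hydrostatic theory

The order parameter is specified by a spin vector $\hat{\bf d}$ and an orbital triad $\{\hat{\bf m},\hat{\bf n},\hat{\bf l}\}$. We use the dipole units of KHT, $\rho_\parallel=g_{\rm d}=g_{\rm h}=\hbar/2m=1$, so that ${\bf v}_s=\sum_j\hat m_j\nabla\hat n_j$. With $\rho=\rho_\perp$ and $\rho_0=\rho-1>0$, the energy density is

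$$
\begin{aligned}
2f={}&\rho v_s^2-\rho_0(\hat{\bf l}\cdot{\bf v}_s)^2+2C\,{\bf v}_s\cdot\nabla\times\hat{\bf l}-2C_0(\hat{\bf l}\cdot{\bf v}_s)(\hat{\bf l}\cdot\nabla\times\hat{\bf l})\\
&+K_s(\nabla\cdot\hat{\bf l})^2+K_t(\hat{\bf l}\cdot\nabla\times\hat{\bf l})^2+K_b|\hat{\bf l}\times(\nabla\times\hat{\bf l})|^2\\
&+K_5|(\hat{\bf l}\cdot\nabla)\hat{\bf d}|^2+K_6\sum_{ij}[(\hat{\bf l}\times\nabla)_i\hat d_j]^2-(\hat{\bf d}\cdot\hat{\bf l})^2+(\hat{\bf d}\cdot{\bf H})^2 .
\end{aligned}\tag{1}
$$

We take $H>0$, including the high-field limit, and abbreviate

$$
\Gamma=2C_0+1,\quad h^2=\frac{H^2}{1+H^2},\quad \tilde K_b=K_b+K_5,\quad \tilde K_s=K_s+K_6,\quad \tilde K_t=K_t+K_6 .
$$

The weak-coupling coefficients are due to Cross [9,10]. Let $X=\Delta_{\rm A}/k_BT$, where $\Delta_{\rm A}$ is the maximum gap. Let

$$
R(y)=1-Y(y)=2\pi\sum_{n\ge0}\frac{y^2}{(\epsilon_n^2+y^2)^{3/2}},\qquad \epsilon_n=(2n+1)\pi,
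$$

where $Y$ is the Yosida function. With $R$ evaluated at $y=X\sqrt{1-\mu^2}$, define

$$
a_\parallel=3\int_0^1\mu^2R\,d\mu,\qquad a_\perp=\frac32\int_0^1(1-\mu^2)R\,d\mu,\qquad a_b=\int_0^1\frac{\mu^4R}{1-\mu^2}\,d\mu. \tag{2}
$$

The Fermi-liquid parameters enter through $\lambda_s=1-m/m^*$ and $\lambda_a=F_1^a/(3+F_1^a)$. Put $u=\lambda_sa_\parallel$, $\sigma=a_\perp/a_\parallel$ and $\eta=(1-u)/(1-\sigma u)$. In our units the coefficients are

$$
\begin{gathered}
\rho=\sigma\eta,\qquad C=\frac\eta2,\qquad C_0=\frac{1+\eta}2,\qquad K_s=\frac{(1-u)\sigma}4,\qquad K_t=\frac14+\frac{(1-u)(1+\sigma)}{12},\\
K_b=(1-u)\Big(\frac12+\frac{2a_b}{a_\parallel}\Big)+\frac{u\eta}4,\qquad K_5=\frac{1-u}{1-\lambda_aa_\parallel},\qquad K_6=\frac{(1-u)\sigma}{1-\lambda_aa_\perp}.
\end{gathered}\tag{3}
$$

They obey

$$
\rho_0=\frac{\sigma-1}{1-\sigma u},\qquad (1-u)\rho_0=(\sigma-1)\eta,\qquad u\rho_0=\eta-1. \tag{4}
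$$

We allow $1\le m^*/m\le6$ and $-1\le F_1^a\le0$. At the melting pressure we use $F_1^s=14.5$, so that $m^*/m=35/6$ [11].

We need bounds on the coefficients in two temperature ranges. The first is $X\le\pi$, which by the weak-coupling gap equation contains $T\ge0.6T_c$. With $z_n^2=X^2/(\epsilon_n^2+X^2)$, Eq. (2) becomes

$$
\Big(\frac{a_\perp}2,\;a_\parallel,\;2a_b\Big)=\frac{4\pi}{5X}\sum_nz_n^3\,(I_{1/2},\,I_{3/2},\,I_{5/2}),\qquad I_s={}_2F_1\big(s,\tfrac32;\tfrac72;z_n^2\big). \tag{5}
$$

Euler's representation reads $I_s=\frac{15}4\int_0^1\sqrt y\,(1-y)(1-z_n^2y)^{-s}dy$. The Cauchy-Schwarz inequality then gives $a_\parallel^2\le a_\perp a_b$.

The ratio $I_{s+1}/I_s$ increases with $z_n^2$, because the ratio of the Taylor coefficients increases with their order. For $X\le\pi$ we have $z_n^2\le\frac12$. At $z_n^2=\frac12$ the integrals are elementary:

$$
\frac{2I_{1/2}}{I_{3/2}}=\frac{4-\pi}{4(\pi-3)}=1.516,\qquad \frac{I_{5/2}}{2I_{3/2}}=\frac{10-3\pi}{6(\pi-3)}=0.677 .
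$$

In addition, $a_\perp$ increases with $X$, and the sum (5) gives $a_\perp=0.718$ at $X=\pi$. Hence $\sigma u\le0.6$, and for $X\le\pi$

$$
\frac32\le\sigma\le2,\quad \frac1\sigma\le\frac{a_b}{a_\parallel}\le0.68,\quad 1\le\eta\le1.75,\quad \frac38\le K_t\le\frac12,\quad K_6\ge0.66. \tag{6}
$$

The second range is $X\ge12$, which contains $T\le T_c/6$. Substitute $s=\sqrt{1-\mu^2}$ in Eq. (2), and use

$$
\int_0^\infty yY\,dy=\frac{\pi^2}3,\qquad \int_0^X\frac{R}{y}\,dy=\ln\frac{e^\gamma X}{\pi}+\int_X^\infty\frac Yy\,dy,\qquad 1-(1-s^2)^{3/2}\le\frac32s^2,
$$

where $\gamma$ is Euler's constant. The result is

$$
1-\frac{\pi^2}{X^2}\le a_\parallel<a_\perp\le1,\qquad 0\le a_b-\ln\frac{2e^\gamma X}{\pi}+\frac43\le\frac{\pi^2}{2X^2}. \tag{7}
$$

At the melting pressure and for $X\ge12$, Eqs. (3) and (7) give

$$
\begin{gathered}
u\ge0.77,\qquad \rho_0\le0.43\,(12/X)^2,\qquad \tilde K_b\le1.25+0.5\ln(X/12),\\
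K_t\le0.29,\qquad K_s\le0.062,\qquad K_6\le0.246,\qquad K_5\le K_b/3 .
\end{gathered}\tag{8}
$$

As $T\to0$, both $\rho_0$ and $C_0-1$ are $O(T^2)$, while $K_b$ diverges logarithmically. The other bending coefficients have positive limits. In particular,

$$
\tilde K_t\to\frac14+\frac m{m^*}\Big(\frac76+\frac{F_1^a}3\Big). \tag{9}
$$

We write $O^*(z)$ for a quantity bounded by $z$ times a constant and a fixed power of $K_b$, as $T\to0$ at fixed $H$. Thus $O^*(\sqrt{\rho_0})\to0$.

## III. Three-dimensional calculation

Let ${\bf H}\parallel\hat{\bf z}$, and consider the uniform state $\hat{\bf l}=\hat{\bf d}=\hat{\bf x}$, ${\bf v}_s=v\hat{\bf x}$. As in Refs. [1,2,4], we expand the energy at fixed overall phase difference. To second order,

$$
{\bf v}_s=v\hat{\bf x}+\nabla\Phi+\tfrac12(l_y\nabla l_z-l_z\nabla l_y).
$$

Dropping total derivatives, which include the $C$ term, we find

$$
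\begin{aligned}
2f_2={}&(\partial_x\Phi)^2+\rho|\nabla_\perp\Phi|^2-2\rho_0v\,{\bf l}_\perp\cdot\nabla_\perp\Phi-2C_0\,\partial_x\Phi\,(\partial_yl_z-\partial_zl_y)\\
&+\rho_0v^2|{\bf l}_\perp|^2+\Gamma v(l_y\partial_xl_z-l_z\partial_xl_y)+K_b|\partial_x{\bf l}_\perp|^2\\
&+K_s(\nabla_\perp\cdot{\bf l}_\perp)^2+K_t(\partial_yl_z-\partial_zl_y)^2\\
&+K_5|\partial_x{\bf d}_\perp|^2+K_6|\nabla_\perp{\bf d}_\perp|^2+|{\bf l}_\perp-{\bf d}_\perp|^2+H^2d_z^2 .
\end{aligned}\tag{10}
$$

Here $\perp$ denotes the $y$ and $z$ components. The two terms that couple $\Phi$ to ${\bf l}_\perp$ vanish in the 1D model.

Take a plane wave with wave vector $(q,k\cos\chi,k\sin\chi)$ and complex amplitudes

$$
l_y=P\cos\chi-iN\sin\chi,\qquad l_z=P\sin\chi+iN\cos\chi .
$$

After minimization over $\Phi$, the average energy is $Q/4$, where

$$
Q=U+\rho_0v^2(|P|^2+|N|^2)+Wq^2+Sk^2-2\Gamma vq\,{\rm Re}(P^*N)-t\,|C_0qN-\rho_0vP|^2 . \tag{11}
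$$

Here $t=k^2/(q^2+\rho k^2)<1/\rho$ and

$$
\begin{gathered}
U=|{\bf l}_\perp-{\bf d}_\perp|^2+H^2|d_z|^2,\\
W=K_b(|P|^2+|N|^2)+K_5|{\bf d}_\perp|^2,\qquad S=K_s|P|^2+K_t|N|^2+K_6|{\bf d}_\perp|^2 .
\end{gathered}\tag{12}
$$

The last term of Eq. (11) is the energy gained by letting the superflow deviate sideways.

If $q$, $k$ and $v$ are multiplied by a common factor, $Q-U$ is multiplied by its square and $U\ge0$ is unchanged. A state that is unstable at one velocity is therefore unstable at all higher ones, and there is a single threshold $v_c$.

Minimization over ${\bf d}_\perp$ gives $d_y=\delta_1l_y$ and $d_z=\delta_2l_z$, with

$$
\delta_1=\frac1{1+M},\qquad \delta_2=\frac1{1+M+H^2},\qquad M=K_5q^2+K_6k^2 . \tag{13}
$$

Then $Q=A_P|P|^2+A_N|N|^2-2A_\times{\rm Re}(P^*N)+(\delta_1-\delta_2)|l_z|^2$, where

$$
\begin{aligned}
A_P&=\rho_0v^2(1-t\rho_0)+K_bq^2+K_sk^2+1-\delta_1,\\
A_N&=\rho_0v^2+(K_b-tC_0^2)q^2+K_tk^2+1-\delta_1,\\
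A_\times&=vq(\Gamma-t\rho_0C_0).
\end{aligned}\tag{14}
$$

Since $A_P>0$, this form is positive exactly when its determinant is. The determinant is

$$
A_PA_N-A_\times^2+(\delta_1-\delta_2)(A_P\cos^2\chi+A_N\sin^2\chi).
$$

It is linear in $\cos^2\chi$, so only wave vectors in the $xy$ and $xz$ planes need to be examined. We conclude that $v<v_c$ if and only if

$$
\mathcal D(q,k)\equiv A_PA_N-A_\times^2+(\delta_1-\delta_2)\min(A_P,A_N)>0\quad\text{for all }(q,k)\neq0. \tag{15}
$$

For $k=0$ this is the condition of KHT that defines $v_{c1}$. Hence $v_c\le v_{c1}$.

We also need the equations obeyed by a critical mode. For constants $S>0$ and $E$,

$$
\min_k\,(Sk^2-tE^2q^2)=-\frac{q^2}\rho\,\big[\max(|E|-\sqrt S,\,0)\big]^2 . \tag{16}
$$

When $|E|>\sqrt S$, the minimum is at $q^2+\rho k^2=q^2|E|/\sqrt S$. Equation (16) shows that $Q$ is positive at large wave vectors, because $\rho K_b>(C_0-\sqrt{K_t})^2$ in both ranges (6) and (8). It is also positive at small wave vectors and at $q=0$. At $v=v_c$ there is therefore a mode with $q>0$ and $Q=0$, and this mode minimizes $Q$.

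We may choose $\chi=0$ or $\pi/2$, $N=1$ and $P=\sqrt r>0$. Let $\delta_P$ and $\delta_N$ be the values (13) that belong to the two components. Put

$$
\xi=vP/q,\qquad E=C_0-\rho_0\xi,\qquad e=|E|-\sqrt S .
$$

If $k>0$, Eq. (16) gives $e>0$ and

$$
t|E|=e/\rho,\qquad Sk^2/q^2=e\sqrt S/\rho . \tag{17}
$$

Stationarity of $Q$ with respect to $q$, $P$ and $N$ gives, in this order,

$$
W+Sk^2/q^2=\Gamma\xi+tEC_0, \tag{18a}
$$

$$
\rho_0\xi^2+r\big[K_b+(K_sk^2+1-\delta_P)/q^2\big]=\Gamma\xi-tE\rho_0\xi, \tag{18b}
$$

$$
\rho_0\xi^2/r+K_b+(K_tk^2+1-\delta_N)/q^2=\Gamma\xi+tEC_0 . \tag{18c}
$$

With $k=t=0$, Eqs. (18) also describe the critical mode of the 1D model.

## IV. Uniform texture

We first give conditions under which the 1D model is exact. Let $\kappa=\sqrt{\rho_0K_b}$ and $w_0=C_0-\sqrt{K_t}$. We show that $v_c=v_{c1}$ in every field if

$$
K_t\le1,\qquad \kappa\le C_0+\sqrt{K_t},\qquad \rho_0\tilde K_b\le\big(C_0+\sqrt{\tilde K_t}\big)^2,\qquad \kappa^2\ge w_0(\Gamma-\kappa). \tag{19}
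$$

Suppose that a critical mode has $e\ge0$ and satisfies Eq. (17). This covers all modes with $k>0$, and also the marginal case $k=e=0$. We derive a contradiction for each sign of $E$.

Let $E<0$ and put $w=C_0+\sqrt S$, so that $e=\rho_0\xi-w\ge0$. Subtract Eq. (18b) from Eq. (18a). Using $1-\delta_P\ge K_5q^2\delta_P^2$ and Eq. (17), we obtain

$$
K_b+K_5\delta_N^2\ge\rho_0\xi^2-\frac e\rho(\rho_0\xi+w)=\frac{\rho_0\xi^2+w^2}{\rho}\ge\frac{w^2}{\rho_0}. \tag{20}
$$

Since $S>K_t+K_6\delta_N^2$, it follows that

$$
\rho_0(K_b+K_5\delta_N^2)>\Big(C_0+\sqrt{K_t+K_6\delta_N^2}\Big)^2 .
$$

The left side is linear in $\delta_N^2$ and the right side is concave. By Eq. (19) the opposite inequality holds at $\delta_N^2=0$ and at $\delta_N^2=1$, and hence in between. This excludes $E<0$.

Let $E>0$. Then $0<\rho_0\xi<w_0$, and $tE\le(w_0-\rho_0\xi)/\rho$. Subtracting Eq. (18c) from Eq. (18a) gives

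$$
\rho_0\xi^2/r\le W-K_b+Sk^2/q^2 .
$$

The definition of $W$ gives $K_br\le W-K_b$. We multiply these two inequalities, take the square root, and use Eq. (18a):

$$
\kappa\xi\le W-K_b+Sk^2/q^2=\Gamma\xi+tEC_0-K_b .
$$

Multiplication by $\rho_0$ now gives

$$
\kappa^2\le(\Gamma-\kappa)\rho_0\xi+\frac{\rho_0}\rho\,C_0(w_0-\rho_0\xi)<(\Gamma-\kappa)w_0 . \tag{21}
$$

The last step uses $\Gamma-\kappa\ge C_0$, which follows from the first two conditions in Eq. (19). Equation (21) contradicts the fourth condition. Thus every critical mode has $k=0$. It also has $S>E^2$, so its stiffness against transverse modulation is strictly positive.

We now verify Eq. (19) for $X\le\pi$. By Eqs. (3) and (4),

$$
\kappa^2=\eta\Big[(\sigma-1)\Big(\frac12+\frac{2a_b}{a_\parallel}\Big)+\frac{\eta-1}4\Big],\qquad \rho_0K_5\le(\sigma-1)\eta .
$$

The bounds (6) give $\sqrt{K_t}\ge0.6$, $\tilde K_t\ge1$, and

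$$
\frac{\eta^2}4+\frac{2\eta}3\le\kappa^2\le\frac{\eta^2}4+1.61\eta,\qquad \rho_0\tilde K_b\le\frac{\eta^2}4+2.61\eta .
$$

For $1\le\eta\le1.75$ the two upper bounds are smaller than $(\eta/2+1.1)^2$ and $(\eta/2+1.5)^2$, respectively. These are the second and third conditions. The lower bound implies $\kappa\ge\eta/2+0.45$, so that

$$
w_0(\Gamma-\kappa)\le\Big(\frac\eta2-0.1\Big)\Big(\frac\eta2+1.55\Big)<\frac{\eta^2}4+\frac{2\eta}3\le\kappa^2 .
$$

This proves that **$v_c=v_{c1}$ for $T\ge0.6T_c$ in every field.**

We turn to low temperatures. Take the 1D critical mode at $v_{c1}$ and tilt its wave vector toward ${\bf H}$. Then $\chi=\pi/2$, $\delta_P=\delta_2$ and $\delta_N=\delta_1$. Equation (18a) gives $\xi=W/\Gamma$. By Eq. (16), the tilt makes $Q$ negative if

$$
C_0-\rho_0W/\Gamma>\sqrt S . \tag{22}
$$

In that case $v_c<v_{c1}$. To estimate the two sides we need $r$. Equations (18a) and (18c) give

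$$
\frac{\rho_0W^2}{\Gamma^2}=r\big[(K_b+K_5\delta_2^2)r-K_5\delta_1(1-\delta_1)\big]\ge r\Big(K_br-\frac{K_5}4\Big). \tag{23}
$$

We have $W\le\tilde K_b(1+r)$ and $\Gamma\ge3$. If $r\ge\frac12$, Eq. (23) would therefore imply $\rho_0\tilde K_b^2\ge K_b-K_5/2$. For $X\ge12$ this is impossible, since Eq. (8) gives $\rho_0\tilde K_b\le0.54$ and $K_b-K_5/2\ge\frac58\tilde K_b$.

Hence $r<\frac12$. Using $C_0=1+u\rho_0/2$ and Eq. (8), we find

$$
C_0-\frac{\rho_0W}\Gamma\ge1-\frac{\rho_0}2(\tilde K_b-u)>0.89,\qquad \sqrt S\le\sqrt{K_t+\tfrac12K_s+\tfrac32K_6}<0.84 .
$$

The bounds used here for $\rho_0\tilde K_b$ and $\rho_0(\tilde K_b-u)$ are largest at $X=12$. This proves that **$v_c<v_{c1}$ for $T\le T_c/6$ at the melting pressure, in every field.**

The instability extends to higher temperatures than this uniform estimate shows. At $X=8$, or $T\approx0.25T_c$, Eq. (5) gives $a_\parallel=0.858$, $a_\perp=0.986$ and $a_b=0.946$. In the high-field limit $\delta_2=0$, so $W\le K_b(1+r)+K_5$, and Eq. (23) again gives $r<\frac12$. The left side of Eq. (22) then exceeds 0.86 and the right side is below 0.83.

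For $T\to0$ both thresholds can be found explicitly. If the limit (9) is smaller than 1, then

$$
\begin{aligned}
9v_{c1}^2&=h^2\tilde K_b+O^*(\sqrt{\rho_0}),\\
9v_c^2&=h^2\Big[\tilde K_b-\big(1-\sqrt{\tilde K_t}\big)^2\Big]+O^*(\sqrt{\rho_0}).
\end{aligned}\tag{24}
$$

To prove the lower bound on $v_c$, define

$$
j(\delta)=K_b+\delta K_5-\big(C_0-\sqrt{K_t+\delta K_6}\big)^2 .
$$

Equation (16) and $1-\delta_1=\delta_1M$ show that $A_P$ and $A_N$ are both at least $q^2j(\delta_1)$. Adding $\delta_1-\delta_2$ to either of them gives at least $h^2+(K_b-C_0^2)q^2+K_sk^2$. For large $K_b$ this is at least $h^2+M/4$, because $K_s\ge K_6/4$. Since $|A_\times|\le\Gamma v|q|$,

$$
\mathcal D\ge q^2\big[j(\delta_1)(h^2+M/4)-\Gamma^2v^2\big]\ge q^2\big[h^2j(1)-\Gamma^2v^2\big]. \tag{25}
$$

The second inequality holds at low $T$. Indeed, $j(1)-j(\delta_1)$ is at most a bounded multiple of $M$, whereas $j(\delta_1)\ge K_b-C_0^2$ diverges.

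For the upper bound choose $\chi=\pi/2$, $q^2=\sqrt{\rho_0}$ and $k^2=q^2(\tilde K_t^{-1/2}-1)$. The determinant for this mode is

$$
q^2\big[h^2j(1)-9v^2+O^*(\sqrt{\rho_0})\big].
$$

This proves the second line of Eq. (24). The first line follows in the same way with $k=0$ and without the squared term in $j$.

A critical mode must saturate these estimates. It therefore has $M=O^*(\sqrt{\rho_0})$ and $\rho_0v^2/q^2=O^*(\sqrt{\rho_0})$. In three dimensions its wave vector lies in the plane of ${\bf v}_s$ and ${\bf H}$. Its angle $\vartheta$ to the flow tends to the value given by

$$
\tan^2\vartheta=\tilde K_t^{-1/2}-1 .
$$

By Eq. (9), the condition $\tilde K_t<1$ means $m^*/m>(14+4F_1^a)/9$. It fails in a Fermi gas and holds in liquid ³He at all pressures. At the melting pressure with $F_1^a=-1$, we have $\tilde K_t\to11/28$ and $\vartheta\to38^\circ$.

The size of the effect at finite temperature is easily seen in low fields, $H\ll1$, where $\hat{\bf d}=\hat{\bf l}$. Put $W=\tilde K_b(1+r)$ and $w=C_0-\sqrt{\tilde K_t+\tilde K_sr}$. Minimizing Eq. (11) over $k$ and $q$ at $\chi=\pi/2$ gives

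$$
\frac{H^2}{v_{c1}^2}=\frac{\Gamma^2}{\tilde K_b}-2\Gamma\sqrt{\frac{\rho_0}{\tilde K_b}},\qquad
\frac{H^2}{v_c^2}\ge\frac{(\Gamma-w\rho_0/\rho)^2}{W-w^2/\rho}-\frac{\rho_0}r-\frac{\rho_0}\rho . \tag{26}
$$

The second relation holds for any $r$ with $\Gamma w>\rho_0W$.

As an example take $X=20$ ($T\approx0.1T_c$), the melting pressure, and $F_1^a=-1$. Then $\rho_0=0.144$, $C_0=1.058$, $\tilde K_b=1.157$, $\tilde K_s=0.180$ and $\tilde K_t=0.413$. Equation (26) gives $v_{c1}=0.402H$, while the choice $r=0.13$ gives $v_c\le0.384H$.

## V. Helical textures

In the 1D model a helix of small opening angle branches from the uniform texture at $v_{c1}$. It is stable if the quartic Landau coefficient $B$ at fixed current is positive [7]. As in Ref. [7], we consider the optimal wave number and a single nondegenerate minimum $q_c$ of the neutral curve.

Let $T\ge0.6T_c$. By Sec. IV, the only soft variables near $v_{c1}$ are the complex amplitude $\mathcal A$ of the critical mode and the long-wavelength part of $\Phi$. The standard amplitude expansion [12] then gives, to leading order,

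$$
\begin{aligned}
f={}&\tfrac12A|\mathcal A|^2+\tfrac14B|\mathcal A|^4+\tfrac12c_x|\partial_x\mathcal A|^2+\tfrac12\big(\partial_x\Phi+b|\mathcal A|^2\big)^2\\
&+\tfrac12c_y|\partial_y\mathcal A|^2+\tfrac12c_z|\partial_z\mathcal A|^2+\tfrac12\rho_y(\partial_y\Phi)^2+\tfrac12\rho_z(\partial_z\Phi)^2 .
\end{aligned}\tag{27}
$$

The first line is the 1D functional. The terms $|\mathcal A|^2\partial_y\Phi$ and $|\mathcal A|^2\partial_z\Phi$ are forbidden by the twofold rotation symmetry about $\hat{\bf x}$. Mixed $yz$ derivatives are absent because the spectrum depends on $\chi$ only through $\cos^2\chi$.

The coefficients $c_y$ and $c_z$ are positive multiples of $S-E^2$ at $\chi=0$ and $\pi/2$, which we showed to be strictly positive. Eliminating ${\bf l}_\perp$ and ${\bf d}_\perp$ from Eq. (10) at long wavelengths gives

$$
\rho_y=1,\qquad \rho_z=\rho-\frac{\rho_0^2v^2}{\rho_0v^2+h^2}>1 .
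$$

The second line of Eq. (27) is therefore a sum of squares with positive coefficients, and it vanishes for the helix. A small-angle helix that is stable in one dimension is thus stable in three.

The situation is different as $T\to0$. Let $K_1^2=A_P$ and $K_2^2=A_P+\delta_1-\delta_2$, evaluated for the 1D critical mode. In the expression for $B$ in Sec. IV of Ref. [7], the terms that survive as $q$ and $\rho_0$ tend to zero are contained in

$$
\Big[(2\rho-1)C_0-\frac14\Big]\frac{K_2}{K_1}\,qv+\frac{K_2^2}{4K_1^2}\Big\{3\delta_1(1-\delta_1)^2+\big[K_s+(K_6-K_5)\delta_1^2+K_5\delta_1^4\big]q^2-3\rho_0^2v^2\Big\}.
$$

(In the arXiv version of that expression, the corresponding bracket with $\delta_2$ also carries $K_2^2/K_1^2$. The interchange of $y$ and $z$ requires $K_1^2/K_2^2$ there.)

The estimates following Eq. (25) give $K_1^2/q^2=\tilde K_b$ and $K_2^2=h^2$, up to $O^*(\sqrt{\rho_0})$. With $K_1K_2=\Gamma qv$ we obtain

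$$
B=\frac{h^2}4\Big(1+\frac{\tilde K_s}{\tilde K_b}\Big)+O^*(\sqrt{\rho_0})>0 . \tag{28}
$$

The 1D model therefore has stable small-angle helices at the lowest temperatures.

These helices are unstable in three dimensions when $v_c<v_{c1}$. The uniform texture at $v_{c1}$ then has an oblique perturbation of strictly negative energy, which can be cut off to a bounded region. The second variation for this fixed perturbation depends continuously on the background texture. It remains negative for all helices of sufficiently small opening angle.

## VI. Soliton textures

In a dipole-locked soliton, $\hat{\bf l}$ turns from $\hat{\bf x}$ to $-\hat{\bf x}$ with $\hat{\bf d}\approx\hat{\bf l}$. We consider it on an interval of length $L$ at fixed current $p$. Far from the soliton, $p$ equals the velocity.

Fix any $\nu$ with $0<\nu<1$. We show that, at sufficiently low temperature, the 1D model has a locally stable locked soliton for every $L\ge\rho_0^{-1/2}$ and every current satisfying

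$$
0<9p^2\le h^2(\tilde K_b-\nu). \tag{29}
$$

Write

$$
\hat{\bf l}=(\cos\beta\cos\alpha,\,\cos\beta\sin\alpha,\,\sin\beta),\qquad
\hat{\bf d}=(\cos\psi\cos\phi,\,\cos\psi\sin\phi,\,\sin\psi).
$$

In the high-field limit $\psi\equiv0$. With primes denoting $d/dx$ and $\Phi$ now the total phase, $v_s=\Phi'-\alpha'\sin\beta$. The twist is

$$
\tau=\hat{\bf l}\cdot\nabla\times\hat{\bf l}=\alpha'\sin\beta\cos\beta\cos\alpha-\beta'\sin\alpha .
$$

A local minimum of $G=\int(f-p\Phi')\,dx$ is also a local minimum of the energy at fixed phase difference. Minimization over $\Phi'$ gives $v_s=(p+C_0l_x\tau)/\rho_x$, where $\rho_x=\rho-\rho_0l_x^2$. Apart from a constant, $G=\int g\,dx$ with

$$
\begin{aligned}
2g={}&V-2p\Big(\alpha'\sin\beta+\frac{C_0l_x\tau}{\rho_x}\Big)+K_sl_x'^2+\Big(K_t-\frac{C_0^2l_x^2}{\rho_x}\Big)\tau^2+K_bl_x^2|\hat{\bf l}'|^2\\
&+\big[K_5l_x^2+K_6(1-l_x^2)\big]|\hat{\bf d}'|^2+1-(\hat{\bf l}\cdot\hat{\bf d})^2+H^2d_z^2 .
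\end{aligned}\tag{30}
$$

Here $V=\rho_0p^2(1-l_x^2)/\rho_x\ge0$.

Put $\zeta=\alpha-\phi$. We require $\beta=\psi=\zeta=0$ at both ends, with $\alpha=0$ at one end and $\alpha=\pi$ at the other. We first minimize $G$ under the constraint $|\beta|,|\psi|,|\zeta|\le\varepsilon$, where $\rho_0\le\varepsilon\ll1$. We then show that the constraint is inactive.

Define

$$
\Psi(\alpha,\beta)=-C_0\int_0^\beta\frac{l_x\sin\alpha}{\rho_x}\,d\beta ,
$$

which vanishes at both ends. The bracket multiplying $-2p$ in Eq. (30) equals $\Psi'+\Omega\alpha'$, where

$$
\Omega=\sin\beta\Big(1+\frac{C_0l_x^2}{\rho_x}\Big)-\partial_\alpha\Psi=\beta\,[3\cos^2\alpha+O(\varepsilon)] . \tag{31}
$$

Its derivatives are $\partial_\beta\Omega=3\cos^2\alpha+O(\varepsilon)$ and $\partial_\alpha\Omega=O(\beta)$.

Next put $\theta=K_5/\tilde K_b$ and $\bar\alpha=\alpha-\theta\zeta$. Then

$$
K_b\alpha'^2+K_5\phi'^2=\tilde K_b\bar\alpha'^2+\theta K_b\zeta'^2 .
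$$

Write $\Omega\alpha'=\Omega\bar\alpha'+\theta\Omega\zeta'$ and integrate the last term by parts. Expand the remaining terms of Eq. (30) in $\beta$, $\psi$ and $\zeta$, keeping $\alpha$ arbitrary. With

$$
\mathcal N=\alpha'^2+\beta'^2+\psi'^2+\zeta'^2+\beta^2+\psi^2+\zeta^2,
$$

we obtain

$$
2G\ge\int\big[V+Q_c\cos^2\alpha+Q_s\sin^2\alpha-O^*(\varepsilon)\,\mathcal N\big]\,dx, \tag{32}
$$

where

$$
\begin{aligned}
Q_c&=\tilde K_b\bar\alpha'^2-6p\beta\bar\alpha'+(K_b-1)\beta'^2+6p\theta\zeta\beta'+\theta K_b\zeta'^2+K_5\psi'^2+\mathcal U,\\
Q_s&=K_s\alpha'^2+K_6\phi'^2+K_t\beta'^2+K_6\psi'^2+\mathcal U,\\
\mathcal U&=\zeta^2+h^2\beta^2+(1+H^2)\Big(\psi-\frac\beta{1+H^2}\Big)^2 .
\end{aligned}\tag{33}
$$

The form $Q_s$ is positive definite. In $Q_c$, the block $(\bar\alpha',\beta)$ has determinant $h^2\tilde K_b-9p^2\ge h^2\nu$. The block $(\beta',\zeta)$ has determinant

$$
K_b-1-9p^2\theta^2\ge K_b-1-K_5^2/\tilde K_b,
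$$

which exceeds 1 at low $T$. Both forms are therefore at least $2c\,\mathcal N$, with $1/c=O^*(1)$.

We can now choose $\varepsilon$, with $1/\varepsilon=O^*(1)$, so that the error term in Eq. (32) is at most $c\,\mathcal N$. The requirement $\rho_0\le\varepsilon$ holds at low $T$, and

$$
2G\ge\int(V+c\,\mathcal N)\,dx . \tag{34}
$$

The integrand $g$ is convex in the derivatives, by the same estimate with $p=0$. Together with Eq. (34), this ensures that the constrained minimum is attained.

For an upper bound take $\beta=\psi=\zeta=0$, and let $\alpha$ rise linearly from 0 to $\pi$ over a length $\rho_0^{-1/2}$. This gives $G=O^*(\sqrt{\rho_0})$, independently of $L$. The minimizer therefore satisfies

$$
\max\beta^2\le\int(\beta^2+\beta'^2)\,dx=O^*(\sqrt{\rho_0})<\varepsilon^2
$$

at low $T$, and likewise for $\psi$ and $\zeta$. The constraint is inactive, so the minimizer is a local minimum among all 1D textures with the given end values. It is the required locked soliton.

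Now let $p>v_c$. The uniform states $\hat{\bf l}=\pm\hat{\bf x}$ are equivalent under inversion combined with time reversal. Each has a smooth perturbation of negative energy confined to some finite length $\ell$ along $x$.

By Eq. (34), $\int(V+c\,\mathcal N)\,dx$ is bounded independently of $L$. Some subinterval of length $\ell$ thus carries a share of this integral that vanishes as $L\to\infty$. On that subinterval the texture approaches a uniform state, its gradients tend to zero in mean square, and $v_s\to p$ in mean square. The second variation for the fixed perturbation converges to its negative value in the uniform state. The soliton is therefore unstable in a long container.

The same argument excludes any soliton of finite energy, locked or unlocked, above $v_c$. Restricted to 1D perturbations, it excludes them above $v_{c1}$.

Since $\nu$ is arbitrary, the largest velocity $v_{cLS}$ at which a locked soliton is stable in the 1D model satisfies

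$$
9v_{cLS}^2=h^2\tilde K_b+o(1)\qquad(T\to0). \tag{35}
$$

Choose $\nu<(1-\sqrt{\tilde K_t})^2$. Equations (24) and (29) then leave an interval of velocities in which the locked soliton is stable in one dimension and unstable in three.

## VII. Conclusions

For ${\bf H}\perp{\bf v}_s$, the critical velocity of the uniform texture is determined at all temperatures by Eq. (15). The 1D value is exact for $T\ge0.6T_c$. This range includes the whole region in which the A phase is thermodynamically stable in low fields.

At low temperatures the flow first yields to an oblique mode. The change in velocity is modest, about 5% in the example of Sec. IV, but the wave vector is tilted by a large angle. As $T\to0$, the same mode destroys helices and locked solitons that the 1D model finds stable. Observing it requires an A phase that is deeply supercooled or stabilized by a field.

The results have three limitations.

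- The counterexamples for helices and solitons are asymptotic, and we have not determined the highest temperature at which they occur.
- The limit $T\to0$ is taken within hydrostatic theory, which requires $k_BT\gg p_Fv$. This condition is less restrictive in low fields, where $v_c\propto H$.
- The three-dimensional stability of large-angle helices, and of solitons below $v_c$, remains open.
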